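\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\M}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IG}{I_{\mathrm{G}}}
\newcommand{\KLS}{K_{\mathrm{LS}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}
\newtheorem{example}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\begin{document}
\title[Small-Volume Isoperimetry without Curvature]{Small-Volume Isoperimetry without Curvature, and the Exact Profile for Cubes and Spheres}
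\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_n$ be the isoperimetric profile of the $n$-fold product of a weighted Riemannian manifold, and let $I_{\inf}=\inf_n I_n$. Assuming nothing about curvature, we prove
\[
\liminf_{a\downarrow0}\frac{I_{\inf}(a)^2}{2a^2\ln(1/a)}=\min\{\KLS,K_1\},
\]
where $\KLS$ is the log-Sobolev constant and $K_1$ is the same lower limit for a single factor. This characterizes the spaces on which the identity proved by Yu under $\mathrm{CD}(0,\infty)$ holds. We do the same for its moderate- and large-deviation versions. Under $\mathrm{CD}(0,\infty)$ we find the best lower bound in terms of $\KLS$ at every volume. For cubes and for products of round spheres, we show that the asymptotic identity is exact: $I_{\inf}$ equals $\sqrt{\KLS}$ times the Gaussian profile at all sufficiently small volumes.
\end{abstract}

\maketitle

\section{Introduction}

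Throughout, $\M$ is a weighted manifold of the following kind.

\begin{condition}[Regularity]\label{c:reg}
$\M$ is a connected smooth Riemannian manifold of dimension $k\ge1$ with geodesic distance $d$, and $\nu=e^{-V}\mathrm{vol}$ is a probability measure with $V$ continuous. Lipschitz functions are dense in $W^{1,2}(\nu)$, the space of $f\in L^2(\nu)$ whose weak gradient is in $L^2(\nu)$.
\end{condition}

The density requirement is automatic if $\M$ is complete, or if $\M$ is a bounded Lipschitz domain and $V$ is bounded. The next condition is needed only where curvature is mentioned.

\begin{condition}[Smoothness]\label{c:smooth}
$\M$ is complete and oriented, and $V\in C^2(\M)$. We write $\Ric_V:=\Ric+\mathrm{Hess}\,V$, so that $\mathrm{CD}(0,\infty)$ means $\Ric_V\ge0$.
\end{condition}

Give $\M^n$ the measure $\nu_n:=\nu^{\otimes n}$ and the Riemannian product distance $d_n$. For a Borel set $A$, put $A^r:=\{x:d_n(x,A)\le r\}$ and
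\[
\nu_n^+(A):=\liminf_{r\downarrow0}\frac{\nu_n(A^r)-\nu_n(A)}{r},\qquad I_n(a):=\inf_{\nu_n(A)=a}\nu_n^+(A).
\]
The profiles $I_n$ decrease to $I_{\inf}:=\inf_nI_n$. The Gaussian profile is $\IG=\phi\circ\Phi^{-1}$, and $\IG(a)\sim a\sqrt{2\ln(1/a)}$ as $a\downarrow0$.

\begin{defn}
The small-volume constants of the infinite product and of one factor are
\[
K^-_{\mathrm{IS}}:=\liminf_{a\downarrow0}\frac{I_{\inf}(a)^2}{2a^2\ln(1/a)},\qquad K_1:=\liminf_{a\downarrow0}\frac{I_1(a)^2}{2a^2\ln(1/a)}\in[0,\infty].
\]
\end{defn}

\begin{defn}
A probability measure $\mu=\rho\nu$, or its density $\rho$, is \emph{regular} if $\rho$ is Lipschitz, bounded, and bounded away from $0$. Its relative entropy and Fisher information are
\[
D(\mu\|\nu):=\int\rho\ln\rho\dd\nu,\qquad I(\mu\|\nu):=4\int|\nabla\sqrt\rho|^2\dd\nu.
\]
Let $\breve\Theta$ be the lower convex envelope of $\alpha\mapsto\inf\{I(\mu\|\nu):\mu\text{ regular},\ D(\mu\|\nu)=\alpha\}$. It is finite, continuous and nondecreasing, with $\breve\Theta(0)=0$. Set
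\[
\KLS:=\lim_{\alpha\downarrow0}\frac{\breve\Theta(\alpha)}{2\alpha},\qquad \KLS^+:=\lim_{\alpha\to\infty}\frac{\breve\Theta(\alpha)}{2\alpha}.
\]
\end{defn}

By Condition \ref{c:reg} and truncation, an inequality $I\ge2KD-b$ for regular measures extends to all $\mu$ with $\sqrt\rho\in W^{1,2}(\nu)$. Thus $\KLS$ is the usual optimal log-Sobolev constant.

Under a lower curvature bound, a log-Sobolev inequality implies Gaussian isoperimetry with a loss in the constant \cite{Led94,BL,Bob99}. Yu \cite{Yu26a}, continuing \cite{Yu25}, showed that under $\mathrm{CD}(0,\infty)$ the loss vanishes at small volumes:
\begin{align}
\lim_{a\downarrow0}\frac{I_{\inf}(a)}{a\sqrt{2\ln(1/a)}}&=\sqrt{\KLS},\label{e:SV}\\
\lim_{n\to\infty}\frac{I_n(e^{-s_n})}{e^{-s_n}\sqrt{2s_n}}&=\sqrt{\KLS}\qquad\text{whenever }s_n\to\infty,\ s_n/n\to0,\label{e:MD}\\
\lim_{n\to\infty}\frac{I_n(e^{-n\alpha})}{e^{-n\alpha}\sqrt n}&=\sqrt{\breve\Theta(\alpha)}\qquad\text{for all }\alpha>0.\label{e:LD}
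\end{align}
We determine exactly when these limits hold, how large the deficit in \eqref{e:SV} can be under $\mathrm{CD}(0,\infty)$, and show that for cubes and spheres \eqref{e:SV} comes from an exact identity.

Our starting point is a finite-dimensional inequality that involves no curvature.

\begin{theorem}\label{t:finite}
Let $0<K\le K_1$ be finite and $b\ge0$, and suppose that
\begin{equation}\label{e:dLSI}
I(\mu\|\nu)\ge2KD(\mu\|\nu)-b\qquad\text{for all regular }\mu.
\end{equation}
Then for each $K'\in(0,K)$ there is $C<\infty$ such that, for all $n\ge1$ and $a\in(0,1)$,
\[
I_n(a)\ge a\sqrt{\bigl(2K'\ln(1/a)-nb-C\bigr)_+}.
\]
\end{theorem}

It leads to a formula for $K^-_{\mathrm{IS}}$ on every weighted manifold.

\begin{theorem}[Small-Volume Isoperimetry]\label{t:main}
Under Condition \ref{c:reg} alone,
\[
K^-_{\mathrm{IS}}=\min\{\KLS,K_1\}.
\]
Moreover, \eqref{e:SV} holds if and only if $K_1\ge\KLS$.
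\end{theorem}

\begin{theorem}[Moderate and Large Deviations]\label{t:dev}
Under Condition \ref{c:reg} alone, \eqref{e:MD} holds if and only if $K_1\ge\KLS$, and \eqref{e:LD} holds if and only if $K_1\ge\KLS^+$.
\end{theorem}

\begin{example}[Compact Spaces]
On a compact manifold, or on a bounded Lipschitz domain with $V$ bounded, $I_1(a)\ge ca^{1-1/k}$ for small $a$. Hence $K_1=\infty$, and \eqref{e:SV}--\eqref{e:LD} hold whatever the curvature of the manifold or the shape of the domain.
\end{example}

On noncompact spaces, the threshold is quadratic growth of the negative curvature.

\begin{theorem}[Curvature Threshold]\label{t:curv}
Assume Condition \ref{c:smooth} and $\Ric_V\ge-\kappa(d(o,\cdot))$, where $o\in\M$ and $\kappa\ge0$ is nondecreasing with $\kappa(r)=o(r^2)$. Then $K_1\ge\KLS^+$, so \eqref{e:SV}--\eqref{e:LD} hold. On the other hand, for every $\varepsilon>0$ there is a smooth $V$ on $\R$ with $V''\ge-\varepsilon(1+x^2)$ for which all three fail.
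\end{theorem}

We next return to $\mathrm{CD}(0,\infty)$. With $s=\ln(1/a)$, optimizing the bound of \cite{Yu26a} gives $I_n(a)^2\ge2\KLS a^2(s-O(\sqrt{s\ln s}))$. To state the best possible bound, let $K(L)$ be the log-Sobolev constant of the probability measure on $[0,L]$ with density proportional to $e^{-x}$, and define
\[
I_*(a):=\inf_{L>0}\frac{\min\{a,1-a\}+(e^L-1)^{-1}}{\sqrt{K(L)}}.
\]

\begin{theorem}[Optimal Bound under $\mathrm{CD}(0,\infty)$]\label{t:opt}
Assume Condition \ref{c:smooth} and $\Ric_V\ge0$. Then $I_n(a)\ge\sqrt{\KLS}\,I_*(a)$ for all $n\ge1$ and $a\in(0,1)$. For no $a$ can $I_*(a)$ be replaced by a larger number. As $s=\ln(1/a)\to\infty$,
\begin{equation}\label{e:airy}
\frac{I_*(a)^2}{2a^2}=s-\zeta(4s)^{1/3}+\frac23\ln s+O(1),
\end{equation}
where $-\zeta=-2.338\ldots$ is the first zero of the Airy function.
\end{theorem}

The same truncated exponential measures are the models in E.~Milman's sharp inequality under a diameter bound \cite{Mil15}.

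Our last result concerns the unit interval, where $\KLS=\pi^2$, and the unit sphere $S^k$, where $\KLS=k$. For these factors, Yu \cite{Yu26b} determined $I_{\inf}$ near $a=1/2$. He also conjectured a seven-branch formula for the cube, whose first branch is $I_{\inf}=\pi\IG$ on $(0,0.0158\ldots]$. We prove that such a Gaussian branch exists.

\begin{theorem}[Exact Profile for Cubes and Spheres]\label{t:exact}
For every $k\ge1$ there is $a_k>0$ such that, for $\M=S^k$ with the uniform measure,
\[
I_{\inf}(a)=\sqrt k\,\IG(a),\qquad0<a\le a_k.
\]
For $\M=(0,1)$ with the uniform measure, $I_{\inf}(a)=\pi\IG(a)$ for $0<a\le a_1$.
\end{theorem}

\begin{rem}
The constant $a_1$ given by the proof is far smaller than the conjectured endpoint, and we do not treat the other branches. Also, when $K_1<\KLS$, Theorem \ref{t:main} identifies only the lower limit in \eqref{e:SV}.
\end{rem}

\section{Proof of Theorem \ref{t:finite}}

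We use Bobkov's method of induction on a functional inequality \cite{Bob97}. Beckner observed that the log-Sobolev inequality is the small-mass limit of Bobkov's inequality (see \cite{Led99}). Our task is to reverse this limit.

Three standard facts will be used. The first is the coarea inequality \cite{BH}: for bounded Lipschitz $f$ on $\M^n$,
\begin{equation}\label{e:coarea}
\int|\nabla f|\dd\nu_n\ge\int_\R\nu_n^+(\{f>t\})\dd t.
\end{equation}
Second, if $\nu_n^+(A)<\infty$, then $f_r:=(1-d_n(\cdot,A)/r)_+$ satisfies
\begin{equation}\label{e:approx}
f_r\to1_A\ \text{a.e.},\qquad\liminf_{r\downarrow0}\int|\nabla f_r|\dd\nu_n\le\nu_n^+(A).
\end{equation}
Third, by Rellich's theorem, a bounded sequence in $W^{1,1}(\nu)$ has an a.e.\ convergent subsequence.

In this section the hypotheses of Theorem \ref{t:finite} are in force, and integrals with no indicated measure are taken with respect to $\nu$. Write $\Ent g=\int g\ln g-(\int g)\ln\int g$ and $\Psi(t)=t\ln t-t+1$. Let
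\[
\omega_R(p):=\max_{0\le r\le R}(2rp-r^2),\qquad p\ge0.
\]
This function is quadratic up to $R$ and affine beyond, as in the modified log-Sobolev inequalities of \cite{BoL}.

\begin{lemma}[Truncated Fisher Information]\label{l:huber}
For $\theta\in(0,1)$ and $\Lambda>1$ there is $R$ such that every regular density $\rho\le\Lambda$ satisfies
\[
\int\omega_R(|\nabla\ln\rho|)\rho\ge\theta(2K\Ent\rho-b).
\]
\end{lemma}

\begin{proof}
Suppose that $\rho_j$ violates the inequality with $R=j$, and put $\varepsilon_j^2=\Ent\rho_j\le\ln\Lambda$. For every measurable $r:\M\to[0,j]$,
\begin{equation}\label{e:dual}
\int\bigl(2r|\nabla\rho_j|-r^2\rho_j\bigr)<\theta(2K\varepsilon_j^2-b).
\end{equation}
In particular $2K\varepsilon_j^2>b$. We may assume $\varepsilon_j\to\varepsilon$.

\emph{Case $\varepsilon>0$.} Taking $r=1$ bounds $\int|\nabla\rho_j|$. So along a subsequence $\rho_j\to\rho$ a.e., and $\Ent\rho=\varepsilon^2$. Put $B=2K\varepsilon^2-b\ge0$. For a smooth compactly supported vector field $Y$, take $r=e^V|Y|$ in \eqref{e:dual}, integrate by parts and let $j\to\infty$:
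\[
-2\int\rho\dv Y\dd\mathrm{vol}-\int|e^VY|^2\rho\dd\nu\le\theta B.
\]
By the Riesz representation theorem, $\rho$ has a weak gradient $\rho\xi$ with $\int|\xi|^2\rho\le\theta B$. Thus $\sqrt\rho\in W^{1,2}(\nu)$, and \eqref{e:dLSI} gives $B\le I(\rho\nu\|\nu)\le\theta B$. Hence the Fisher information vanishes and $\rho$ is constant, contradicting $\varepsilon>0$.

\emph{Case $\varepsilon=0$.} Now $b=0$. Put $v_j=(\rho_j-1)/\varepsilon_j$. On $[0,\Lambda]$ we have $(t-1)^2/(2\Lambda)\le\Psi(t)\le(t-1)^2$, so $\int v_j^2\le2\Lambda$. The choice $r=\varepsilon_j(1+|v_j|)$ is admissible for large $j$ and shows that $\int(1+|v_j|)|\nabla v_j|$ is bounded. So along a subsequence $v_j\to v$ a.e. By \eqref{e:coarea} and Markov's inequality,
\[
\int(v_j^2-t)_+\le\sup_{0<a\le2\Lambda/t}\frac a{I_1(a)}\int|\nabla v_j^2|.
\]
As $K_1>0$, the right side tends to $0$ as $t\to\infty$, uniformly in $j$. Therefore $v_j\to v$ in $L^2$, $\int v=0$, and
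\[
1=\varepsilon_j^{-2}\int\Psi(1+\varepsilon_jv_j)\longrightarrow\frac12\int v^2.
\]
Taking $r=\varepsilon_je^V|Y|$ and arguing as in the first case gives $\int|\nabla v|^2\le2K\theta<K\int v^2$. This contradicts the Poincar\'e inequality obtained by linearizing \eqref{e:dLSI}.
\end{proof}

The main step is the following inequality on one factor.

\begin{lemma}[Small-Mass Bobkov Inequality]\label{l:key}
For $K'\in(0,K)$ there is $T_0>0$ such that, for all $T\ge T_0$ and all regular $\mu=\rho\nu$,
\[
\int\sqrt{(T+b-2K'\ln\rho)_++|\nabla\ln\rho|^2}\dd\mu\ge\sqrt T.
\]
\end{lemma}

\begin{proof}
Fix $K''\in(K',K)$, and set $\theta=K''/K$ and $\varepsilon=\sqrt{K''/K'}-1$. Choose $L_0\ge e$ so large that
\begin{equation}\label{e:L0}
I_1(a)\ge a\sqrt{2K''\ln(1/a)}\ \text{ for }a\le\frac1{L_0},\qquad\frac{4K''+b+2}{2K'\ln L_0}\le\frac\varepsilon2.
\end{equation}
Let $\delta=\min\{1,K''-K',K'\varepsilon\}/(4K'+b)$ and $L_1=L_0e^{1/\delta}$. Take $R$ from Lemma \ref{l:huber} with $\Lambda=L_1^2$, and let $T\ge\max\{6R^2,2K'\ln L_1\}$. Constants $C$ below depend on neither $T$ nor $\rho$.

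Write $p=|\nabla\ln\rho|$, $y=2K'\ln\rho-b$ and $E=2\sqrt T\sqrt{(T-y)_++p^2}-2T$. We must show $\int E\dd\mu\ge0$. By Cauchy--Schwarz, for any $w\in[0,T]$,
\begin{equation}\label{e:CS}
E\ge2\sqrt w\,p+2\sqrt{(T-w)(T-y)_+}-2T.
\end{equation}

\emph{Step 1: choice of a level.} Let $m(t)=\nu(\rho>t)\le1/t$. Averaging with respect to $\mathrm{d}t/t$ gives $L\in[L_0,L_1]$ with
\[
\beta:=L\,m(L)\ln L\le\delta\int_{L_0}^{L_1}m(t)\ln t\dd t.
\]
Set $g=\min\{\rho,L\}$, $\mathcal E=\Ent g$, $W(t)=\min\{2K'\ln t,T\}$, and
\[
\tau=1-\int g=\int_L^\infty m\dd t,\qquad U=\int_L^\infty Wm\dd t\ge2K'\tau\ln L_0.
\]
Since $\int g\ln g\le\mathcal E$, we have $\int_1^Lm(t)\ln t\dd t\le\int\Psi(g)\le\mathcal E+\tau$. Hence $\beta\le\delta(\mathcal E+\tau+U/(2K'))$, and so
\begin{equation}\label{e:beta}
(4K'+b)\beta\le(K''-K')\mathcal E+\tau+\tfrac\varepsilon2U.
\end{equation}

\emph{Step 2: the set $\{\rho>L\}$.} Take $w=W(\rho)$ in \eqref{e:CS}. As $(T-y)_+\ge T-w$, we get $E\ge2(\sqrt w\,p-w)$. By \eqref{e:coarea}, \eqref{e:L0} and $m(t)\le1/t$,
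\[
\int_{\rho>L}\sqrt w\,p\dd\mu\ge\int_L^\infty\sqrt{W(t)}\,m(t)\sqrt{2K''\ln t}\dd t\ge(1+\varepsilon)U.
\]
For $t\ge L$ we have $tW'\le2K'\le W/\ln L_0\le\varepsilon W/2$. Therefore
\[
\int_{\rho>L}w\dd\mu=2K'\beta+\int_L^\infty(W+tW')m\dd t\le2K'\beta+(1+\tfrac\varepsilon2)U.
\]
Together,
\begin{equation}\label{e:tail}
\int_{\rho>L}E\dd\mu\ge\varepsilon U-4K'\beta.
\end{equation}

\emph{Step 3: the set $\{\rho\le L\}$.} Here $y\le T$. Take $w=\min\{p,R\}^2\le T/2$, so that $2\sqrt w\,p-w=\omega_R(p)$. Then \eqref{e:CS} gives
\[
E\ge\omega_R(p)-y-\bigl(\sqrt{T-w}-\sqrt{T-y}\bigr)^2\ge\omega_R(p)-y-\tfrac2T(w-y)^2.
\]
We have $w^2\le R^2\omega_R(p)$, and $t\ln^2t\le C\Psi(t)$ on $(0,L_1]$. Also $\int_{\rho\le L}\rho\ln\rho\le\mathcal E$ and $\mu(\rho\le L)\ge1-\tau-\beta$. With $\mathcal F=\int\omega_R(|\nabla\ln g|)g$, it follows that
\begin{equation}\label{e:bulk}
\int_{\rho\le L}E\dd\mu\ge\Bigl(1-\frac{6R^2}T\Bigr)\mathcal F-2K'\mathcal E+b(1-\tau-\beta)-\frac CT(\mathcal E+\tau+b^2).
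\end{equation}
We claim that
\begin{equation}\label{e:F}
\mathcal F\ge2K''\mathcal E-\theta b-4K''\tau.
\end{equation}
If $\int g\ge1/L_1$, apply Lemma \ref{l:huber} to $g/\int g\le L_1^2$. Otherwise $\mathcal E\le(\int g)\ln(L_1/\int g)\le2(\ln L_1)/L_1\le1\le2\tau$, and the right side of \eqref{e:F} is nonpositive.

Combining \eqref{e:beta}--\eqref{e:F},
\[
\int E\dd\mu\ge\Bigl(K''-K'-\frac CT\Bigr)\mathcal E+\Bigl(1-\theta-\frac{Cb}T\Bigr)b+\frac\varepsilon2U-\Bigl(4K''+b+1+\frac CT\Bigr)\tau.
\]
By \eqref{e:L0} and $U\ge2K'\tau\ln L_0$, this is nonnegative for all large $T$.
\end{proof}

For volumes that are not small, a crude bound suffices. We first check that $I_1\ge c\IG$ on $(0,1)$ for some $c>0$. Near $0$ this follows from $K_1>0$. Near $1$ it then follows from \eqref{e:approx} and from \eqref{e:coarea} applied to $1-f_r$. If $I_1$ were not bounded away from zero on a compact subinterval, \eqref{e:approx} and Rellich's theorem would produce a nonconstant indicator function with zero gradient, contradicting connectedness.

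By Barthe and Maurey \cite{BM}, the bound $I_1\ge J_0:=c\IG$ implies Bobkov's inequality
\begin{equation}\label{e:bob}
J_0\Bigl(\int f\Bigr)\le\int\sqrt{J_0(f)^2+|\nabla f|^2}\qquad\text{for Lipschitz }f:\M\to[0,1].
\end{equation}

We can now prove the theorem. Choose $C>0$ so that $J_0(a)^2\ge T_0a^2$ whenever $2K'\ln(1/a)\ge C$. For $n\ge1$ define
\[
J_n(a):=\max\Bigl\{J_0(a),\ a\sqrt{(2K'\ln(1/a)-nb-C)_+}\Bigr\},
\]
and let $J_0^*$ denote the same expression with $n=0$. We claim that, for Lipschitz $f:\M\to(0,1]$ bounded away from $0$,
\begin{equation}\label{e:step}
J_{n+1}\Bigl(\int f\Bigr)\le\int\sqrt{J_n(f)^2+|\nabla f|^2},
\end{equation}
where $J_n$ on the right is read as $J_0^*$ when $n=0$. Let $a=\int f$ and $T=2K'\ln(1/a)-(n+1)b-C$. If $J_{n+1}(a)=J_0(a)$, use \eqref{e:bob}. Otherwise $T>J_0(a)^2/a^2\ge T_0$. With $\rho=f/a$ we have $J_n(f)^2\ge f^2(T+b-2K'\ln\rho)_+$, so \eqref{e:step} follows from Lemma \ref{l:key}.

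Induction on $n$ now gives
\begin{equation}\label{e:tensor}
J_n\Bigl(\int f\dd\nu_n\Bigr)\le\int\sqrt{J_0^*(f)^2+|\nabla f|^2}\dd\nu_n
\end{equation}
for Lipschitz $f:\M^n\to(0,1]$ bounded away from $0$. Indeed, for $f$ on $\M^n\times\M$, put $F(y)=\int f(x,y)\dd\nu_n(x)$. By Minkowski's inequality and \eqref{e:tensor}, the integral over $x$ of $\sqrt{J_0^*(f)^2+|\nabla f|^2}$ is at least $\sqrt{J_n(F)^2+|\nabla F|^2}$, and \eqref{e:step} applies to $F$.

The function $J_0^*$ is continuous on $[0,1]$ and vanishes at both ends. Apply \eqref{e:tensor} to $\max\{f_r,\eta\}$, let $\eta\downarrow0$, and use \eqref{e:approx}. This yields $I_n\ge J_n$. \qed

\section{Proof of Theorem \ref{t:main}}

Write $h_n(s):=e^sI_n(e^{-s})$, which is nonincreasing in $n$. Without curvature it need not be monotone in $s$, so we need a way to adjust volumes.

\begin{lemma}\label{l:adjust}
There are $\eta,C_0>0$ such that $h_{n+1}(s+\sigma)\le h_n(s)+C_0$ for all $n\ge1$, $s>0$ and $\sigma\in[0,\eta]$.
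\end{lemma}

\begin{proof}
Complements $B$ of small open balls about a fixed point realize every measure in some interval $[e^{-\eta},1]$, and they satisfy $\nu(B^r\setminus B)\le Cr$ uniformly. Since $(A\times B)^r\subseteq A^r\times B^r$, we have $\nu_{n+1}^+(A\times B)\le\nu_n^+(A)\nu(B)+C\nu_n(A)$. Divide by $\nu_n(A)\nu(B)$.
\end{proof}

The upper bound uses typical sets, as in \cite{Yu25}. We give a proof that needs only Condition \ref{c:reg}.

\begin{lemma}\label{l:upper}
If $s_n/n\to\alpha>0$, then $\limsup_nh_n(s_n)^2/n\le\breve\Theta(\alpha)$.
\end{lemma}

\begin{proof}
Fix $\alpha'>\alpha$. Take two regular measures and weights $\lambda,1-\lambda$ for which the mean entropy is $\alpha'$, and let $\bar I$ be the mean Fisher information. Let $\rho_1,\rho_2,\dots$ run through the two densities with frequencies $\lambda,1-\lambda$. Let $m$ be the largest integer with $\sum_{i\le m}\Ent\rho_i\le s_n$, so that $m/n\to\alpha/\alpha'<1$.

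Put $S(x)=\sum_{i\le m}\ln\rho_i(x_i)$ and $Q=e^S\nu_m$. Under $Q$, $(S-s_n)/\sqrt m$ converges to a nondegenerate centered Gaussian, and $|\nabla S|^2/m\to\bar I$ boundedly in probability. Fix $\varepsilon>0$, let $w=\varepsilon\sqrt m$ and $\mathcal W=(s_n-3w,s_n-2w)$, and set
\[
\Lambda=\inf_{t\in\mathcal W}\frac{\nu_m^+(\{S>t\})}{\nu_m(S>t)}.
\]
Apply \eqref{e:coarea} to $e^S$, with $S$ truncated at the ends of $\mathcal W$:
\[
\mathbb E_Q\bigl[|\nabla S|1_{S\in\mathcal W}\bigr]\ge\Lambda\int_{\mathcal W}e^t\nu_m(S>t)\dd t\ge\Lambda\,\mathbb E_Q\bigl[(1-e^{s_n-3w-S})1_{S\in\mathcal W}\bigr].
\]
Since $Q(S\in\mathcal W)$ has a positive limit and $\mathbb E_Q[e^{s_n-3w-S}1_{S\in\mathcal W}]\to0$, we get $\Lambda\le\sqrt{m\bar I}+o(\sqrt m)$. For $t\in\mathcal W$ and large $n$,
\[
e^{-s_n+3w}\ge\nu_m(S>t)\ge e^{-s_n+w}Q(s_n-2w<S<s_n-w)\ge e^{-s_n}.
\]
By Lemma \ref{l:adjust}, $\lceil3w/\eta\rceil\le n-m$ further coordinates bring the volume to exactly $e^{-s_n}$. Thus $h_n(s_n)\le\Lambda+C_0\lceil3w/\eta\rceil$. Let $n\to\infty$ and $\varepsilon\downarrow0$, optimize over the two measures, and let $\alpha'\downarrow\alpha$.
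\end{proof}

Lemma \ref{l:upper} gives, for every $\alpha>0$,
\begin{equation}\label{e:up}
\limsup_{s\to\infty}\frac{h_{\lceil s/\alpha\rceil}(s)^2}{2s}\le\frac{\breve\Theta(\alpha)}{2\alpha}.
\end{equation}
Letting $\alpha\downarrow0$ shows that the upper limit in \eqref{e:SV} is at most $\sqrt{\KLS}$. Since $I_{\inf}\le I_1$, we obtain $K^-_{\mathrm{IS}}\le K:=\min\{\KLS,K_1\}$. If $K>0$, Theorem \ref{t:finite} with $b=0$ gives $K^-_{\mathrm{IS}}\ge K$. Both assertions follow. \qed

\section{Proof of Theorem \ref{t:dev}}

Let $s_n\to\infty$ and $s_n/n\to0$. For fixed $\alpha>0$ and large $n$, $h_n(s_n)\le h_{\lceil s_n/\alpha\rceil}(s_n)$. So \eqref{e:up} gives the upper bound in \eqref{e:MD}. If $K_1\ge\KLS$, the lower bound follows from Theorem \ref{t:main}.

The upper bound in \eqref{e:LD} is Lemma \ref{l:upper}. Suppose $K_1\ge\KLS^+$ and $\breve\Theta(\alpha)>0$. Let $t\mapsto2Kt-b$ be a supporting line of $\breve\Theta$ at $\alpha$. Then $0<K\le\KLS^+\le K_1$, $b\ge0$, and \eqref{e:dLSI} holds. By Theorem \ref{t:finite},
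\[
\liminf_nh_n(n\alpha)^2/n\ge2K'\alpha-b\qquad\text{for all }K'<K.
\]
The right side tends to $\breve\Theta(\alpha)$ as $K'\uparrow K$.

For the converses, take $\sigma_j\to\infty$ with $h_1(\sigma_j)^2/(2\sigma_j)\to K_1$. If $K_1<\KLS$, then \eqref{e:MD} fails when $s_n$ runs slowly through the $\sigma_j$. If $K_1<\KLS^+$, choose $\alpha$ with $\breve\Theta(\alpha)>2K_1\alpha$ and put $n_j=\lceil\sigma_j/\alpha\rceil$. Lemma \ref{l:adjust} gives $h_{n_j}(n_j\alpha)\le h_1(\sigma_j)+O(1)$, so \eqref{e:LD} fails. \qed

\section{Proof of Theorem \ref{t:curv}}

The remaining proofs use the following standard facts; see \cite{Mor}, \cite[Section 2]{Mil10} and \cite[Section 2]{Mil15}.

\begin{lemma}[Minimizers and Heintze--Karcher Coordinates]\label{l:gmt}
Let $X$ satisfy Conditions \ref{c:reg} and \ref{c:smooth}, with $\dim X\ge2$. Its profile $\cI$ is continuous, and perimeter minimizers of every volume $a\in(0,1)$ exist. Each has an open representative $A$ with the following properties.
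\begin{enumerate}
\item $\partial A$ is the union of a $C^2$ hypersurface $\Sigma$, smooth if $V$ is, and a closed singular set of codimension at least $8$ in $X$. The weighted area measure $\sigma$ has $\sigma(\Sigma)=\cI(a)$.
\item The weighted mean curvature $H$ for the outer normal $N$ is constant, and $H\le\liminf_{u\uparrow a}(\cI(a)-\cI(u))/(a-u)$.
\item Up to a null set, $X$ is parametrized by $\exp_x(tN)$ with $x\in\Sigma$ and $c_-(x)<t<c_+(x)$, where $c_-<0<c_+$ and $t$ is the signed distance to $\partial A$. The measure is $\mathcal J_x(t)\dd t\dd\sigma(x)$, where $\mathcal J_x(0)=1$, $\mathcal J_x'(0)=H$, and $(\ln\mathcal J_x)''\le-\Ric_V(\dot\gamma,\dot\gamma)$ along the normal geodesic $\gamma$.
\end{enumerate}
\end{lemma}

The first assertion of the theorem is proved by localizing the test function of \cite[Lemma 2.1]{Yu26a}. Suppose $K_1<K'<K<\KLS^+$. Then \eqref{e:dLSI} holds for some $b$, and by tensorization it holds on $X=\M^2$ with $2b$ in place of $b$. This implies Gaussian tails \cite{AMS}: $\nu_2(d_2(\cdot,(o,o))>r)\le Ce^{-cr^2}$.

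There are arbitrarily small $a'$ with $I_2(a')\le I_1(a')<h'a'$, where $h'=\sqrt{2K'\ln(1/a')}$. Let $a$ minimize $I_2(u)-h'u$ on $[0,a']$. The minimum is negative, so $a>0$. Put $s=\ln(1/a)$ and $h=\sqrt{2K's}\ge h'$. A minimizer $A$ of volume $a$ has $\sigma(\Sigma)\le ha$ and, by Lemma \ref{l:gmt}(2), $H\le h$.

Fix $\varepsilon>0$ with $(1+\varepsilon)^4K'<K$, fix a large $\Lambda$, and put $r=\Lambda/h$. The complement of the ball of radius $r_0=C_1\sqrt s$ about $(o,o)$ has measure at most $a$, for a suitable constant $C_1$. Since $\kappa(r_0+1)r^2\to0$ as $s\to\infty$, we have $\mathcal J_x(t)\le2e^{ht}$ on outer normal segments of length at most $r$ that end in this ball. Hence, for large $s$,
\[
\nu_2(A^r)\le2a+2ha\int_0^re^{ht}\dd t=2ae^\Lambda.
\]
Let $\beta=(1+\varepsilon)h/2$ and $f=(e^{-\beta d_2(\cdot,A)}-e^{-\beta r})_+$. Then $\|f\|_2\ge(1-e^{-\Lambda/2})\sqrt a$, and for $\Lambda$ large in terms of $\varepsilon$,
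\[
\|\nabla f\|_2\le\beta\bigl(\|f\|_2+e^{-\beta r}\nu_2(A^r)^{1/2}\bigr)\le\beta\bigl(\|f\|_2+\sqrt{2a}\,e^{-\varepsilon\Lambda/2}\bigr)\le(1+\varepsilon)\beta\|f\|_2.
\]
The probability measure proportional to $f^2\nu_2$ therefore has Fisher information at most $2(1+\varepsilon)^4K's$. It is supported in $A^r$, so its entropy is at least $s-\Lambda-\ln2$. For large $s$ this contradicts \eqref{e:dLSI} on $X$.

For the counterexample, let $\chi:\R\to[0,1]$ be smooth and supported in $[-1/4,1/4]$, with $\chi(0)=1$. For $\delta\in(0,1]$, let
\[
V(x)=\frac{x^2}2+\delta\sum_{j\ge1}\chi\bigl(j(x-j)\bigr)+\mathrm{const}.
\]
Then $V''\ge-C\delta(1+x^2)$, and the Holley--Stroock perturbation lemma \cite{BGL} gives $\KLS\ge e^{-\delta}$. Up to the normalizing constant, $[j,\infty)$ has perimeter $e^{-\delta}\phi(j)$ and measure between $(1-\delta/4-o(1))\phi(j)/j$ and $\phi(j)/j$. Thus
\[
K_1\le e^{-2\delta}(1-\delta/4)^{-2}<e^{-\delta}\le\KLS.
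\]
Take $\delta$ small and apply Theorems \ref{t:main} and \ref{t:dev}. \qed

\section{Proof of Theorem \ref{t:opt}}

\begin{lemma}[Tangent Line]\label{l:line}
In Lemma \ref{l:gmt}, assume $\Ric_V\ge0$. Let $F$ be the distribution function of the signed distance to $\partial A$, and let $\ell(u)=\cI(a)+H(u-a)$. Then $F$ is Lipschitz and $F'\le\ell(F)$ a.e. Consequently, $0\le\cI\le\ell$ on $(0,1)$.
\end{lemma}

\begin{proof}
Extend $\mathcal J_x$ by zero outside $(c_-,c_+)$. By log-concavity, $\mathcal J_x'\le H\mathcal J_x$ on $(0,c_+)$ and $\mathcal J_x'\ge H\mathcal J_x$ on $(c_-,0)$. Hence $\mathcal J_x(t)\le1+H\int_0^t\mathcal J_x$ on $(c_-,c_+)$. This persists for all $t$, because the right side is nonnegative at each finite endpoint and constant beyond it. Integrating over $\Sigma$ gives $F'\le\ell(F)$. The last claim follows by testing the sublevel sets of the signed distance.
\end{proof}

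Apply the lemma to $X=\M^n$. We may assume $n\ge2$, and $X$ has log-Sobolev constant $\KLS$. Increasing $\ell$ by an arbitrarily small affine function, we may assume that it is nonconstant and positive on $[0,1]$. Then $\ell(u)$ equals $\lambda(u+w)$ or $\lambda(1-u+w)$, with $\lambda>0$ and $w=(e^L-1)^{-1}$ for some $L>0$.

Let $U$ be $F$ composed with the signed distance. It is uniform on $(0,1)$, and $|\nabla U|\le\ell(U)$. The log-Sobolev inequality for functions $\rho(U)$ reads
\[
2\KLS\Ent_{[0,1]}\rho\le\int_0^1\ell^2\frac{\rho'^2}\rho\dd u.
\]
The truncated exponential measure on $[0,L]$ has density $u+w$ at the point whose upper tail has mass $u$. So the optimal constant in this inequality is $\lambda^2K(L)$, and $\KLS\le\lambda^2K(L)$. Therefore $\ell(a)\ge\sqrt{\KLS}\,I_*(a)$, which proves the lower bound.

For optimality, convolve the truncated exponential measure with $N(0,\varepsilon)$. The result is smooth and log-concave on $\R$, and its log-Sobolev constant is at least $(K(L)^{-1}+\varepsilon)^{-1}$, by tensorization. As $\varepsilon\downarrow0$, the perimeter of a suitable half-line of measure $a$ tends to $\min\{a,1-a\}+w$.

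It remains to prove \eqref{e:airy}.

\begin{lemma}\label{l:airy}
As $L\to\infty$, $1/(2K(L))=A(L)+O(1)$, where $A(L)=L-\zeta(4L)^{1/3}-\frac13\ln L$.
\end{lemma}

\begin{proof}
Put $y=L-x$ and write $\mu=\psi(y)^2\dd y$, with $\int_0^L\psi^2=1$. Relative to the truncated exponential measure,
\begin{align*}
D&=L-\int y\psi^2+\int\psi^2\ln\psi^2+\ln(1-e^{-L}),\\
I&=1+4\int\psi'^2+2\psi(0)^2-2\psi(L)^2.
\end{align*}
The lowest Dirichlet eigenvalue of $-4\partial_y^2+y/L$ on $(0,\infty)$ is $E=\zeta(4L)^{1/3}/L$. Its eigenfunction is $\mathrm{Ai}((4L)^{-1/3}y-\zeta)$. Restrict this function to $[0,L]$ and normalize it; the restriction causes errors $O(L^{-2})$. Since $\int\psi^2\ln\psi^2=-\frac13\ln L+O(1)$, we get $D/I\ge A(L)-O(1)$.

For the reverse bound, first suppose $\psi(L)=0$, with $\psi$ of either sign. Then $I=1+q$, where $q=4\int\psi'^2+2\psi(0)^2$, and
\[
\int\psi^2\ln\psi^2\le\ln\max\psi^2\le\ln(2\|\psi'\|_2)\le\tfrac12\ln q.
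\]
Extend $\psi$ by zero beyond $L$, and linearly to $[-2,0]$ with $\psi(-2)=0$. The extension has $4\int\psi'^2=q$. The eigenvalue bound on $(-2,\infty)$ and $E\ge2/L$ give $q+L^{-1}\int_0^Ly\psi^2\ge E-2/L$.

If $q\le2E$, it follows that $D\le LI-LE-\frac13\ln L+C\le(A(L)+C')I$. If $q>2E$, then $D\le L+q\le(1+L/(1+2E))I\le A(L)I$ for large $L$. Thus, for functions $g$ of $x$ with $g(0)=0$,
\[
\Ent g^2\le4(A(L)+C')\int g'^2,\qquad\int g^2\le4\int g'^2,
\]
the second inequality being $I\ge1$. Rothaus's lemma $\Ent(g+c)^2\le\Ent g^2+2\int g^2$, valid for every constant $c$ \cite{BGL}, removes the condition $g(0)=0$.
\end{proof}

For $a\le1/2$,
\[
\frac{I_*(a)^2}{2a^2}=\inf_{L>0}\Bigl(1+\frac{e^s}{e^L-1}\Bigr)^2\frac1{2K(L)}.
\]
For bounded $L$ the expression is at least $ce^{2s}$, since $K(L)$ is at most the spectral gap $1/4+\pi^2/L^2$. For large $L\le s$ it is at least $2Le^{s-L}\ge2s$. For $L=s+\ln s-t$ with $0\le t\le\ln s$, it is at least $A(s)+\ln s-t+e^t-O(1)$. For $L\ge s+\ln s$ it is at least $A(s)+\ln s-O(1)$, with equality up to $O(1)$ at $L=s+\ln s$. This proves \eqref{e:airy}. \qed

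\section{Proof of Theorem \ref{t:exact}}

The upper bound is due to Yu \cite{Yu25}; we recall the argument. Let $g$ be a first eigenfunction with mean $0$ and variance $1$, and let $\lambda$ be its eigenvalue, so $\lambda=k$ or $\pi^2$. Apply \eqref{e:coarea} to $n^{-1/2}\sum_ig(x_i)$, truncated to $[t,t+\varepsilon]$. The profiles $I_n$ are concave \cite{Mil09}, so $I_{\inf}$ is continuous on $(0,1)$. The central limit theorem gives
\[
\int_t^{t+\varepsilon}I_{\inf}(\Phi(-u))\dd u\le\sqrt\lambda\int_t^{t+\varepsilon}\phi(u)\dd u,
\]
and hence $I_{\inf}\le\sqrt\lambda\,\IG$.

The folding map $(S^1)^n\to[0,\pi]^n$ is $1$-Lipschitz and preserves the uniform measure. So, after rescaling, the lower bound for the cube follows from the case $k=1$. It remains to prove the lower bound for spheres.

We add a Gaussian factor, as in the Gaussian slabs of \cite{MilS}. Let $X=(S^k)^n\times\R$, where the last coordinate $y$ has law $N(0,1/k)$. Testing cylinders and half-spaces shows that the profile of $X$ satisfies
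\begin{equation}\label{e:X}
\cI\le\min\{I_n,\sqrt k\,\IG\}.
\end{equation}
We show that a half-space is a minimizer at all small volumes, uniformly in $n$.

Take a minimizer $A$ of volume $a$. Ehrhard symmetrization in $y$, followed by cap symmetrization in each sphere, does not increase perimeter \cite{MHH}. So we may assume that the sections of $A$ decrease as $y$ increases, and that $A$ is invariant under the group $O(k)$ fixing the poles of each sphere. Let $x_i\in[0,\pi]$ be the polar angles. Away from the poles,
\[
N=\sum_iz_i\partial_{x_i}+N_y\partial_y,\qquad N_y\ge0,\qquad\sum_iz_i^2+N_y^2=1.
\]
From now on, gradients, divergences and Laplacians are taken on $(\Sigma,\sigma)$, weight included, and integrals are with respect to $\sigma$.

Put $W=|\II|^2+\Ric_V(N,N)\ge0$. The orbits of the $i$th copy of $O(k)$ contribute $k-1$ principal curvatures equal to $z_i\cot x_i$. Also $\Ric_V(N,N)=k-\sum_iz_i^2$. Hence
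\begin{equation}\label{e:W}
W-k=|\nabla N_y|^2+\sum_iG_i,\qquad G_i:=|\nabla z_i|^2+(k-1)z_i^2\cot^2x_i-z_i^2.
\end{equation}

We use two standard facts. First, $A$ is stable \cite{RCBM}: $\int W\psi^2\le\int|\nabla\psi|^2$ for compactly supported Lipschitz $\psi$ on $\Sigma$ with $\int\psi=0$. Second, there are compactly supported Lipschitz $\chi_j:\Sigma\to[0,1]$ with
\[
\chi_j\to1\ \text{a.e.},\qquad\int(1+y^2)|\nabla\chi_j|^2\to0.
\]
To obtain them, multiply a cutoff in $y/j$, whose contribution is $O(\sigma(|y|\ge j))$, by the usual cutoffs around the singular set \cite[Lemma 3.1]{MR}.

The proof rests on two opposite estimates. The first uses that $N_y$ is an eigenfunction of the Jacobi operator, as in Gauss space \cite{McR,BBJ}.

\begin{lemma}\label{l:W}
$\int W\le k\,\sigma(\Sigma)$.
\end{lemma}

\begin{proof}
Translating $\Sigma$ by $t\partial_y$ changes its weighted mean curvature by $-ktN_y$. Therefore $\Delta N_y+WN_y=kN_y$. By the strong maximum principle, on each component of $\Sigma$ either $N_y>0$ or $N_y\equiv0$.

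On the union $\Sigma_+$ of the components of the first kind, $W-k=-\Delta\ln N_y-|\nabla\ln N_y|^2$. Multiplying by $\chi_j^2$ and integrating by parts gives $\int_{\Sigma_+}(W-k)\chi_j^2\le\int|\nabla\chi_j|^2$. So $\int_{\Sigma_+}W\le k\sigma(\Sigma_+)$.

On the remaining part $\Sigma_0$, the field $\partial_y$ is tangent. A vertical line that meets $\Sigma_0$ and avoids the singular set lies entirely in $\Sigma_0$. The lines through the singular set cover a $\sigma$-null part of $\Sigma_0$, by the codimension bound. Since $W$ is constant along the remaining lines,
\[
\int_{\Sigma_0}y=0,\qquad\int_{\Sigma_0}W=k\int_{\Sigma_0}Wy^2.
\]
Apply stability to $(y-c_j)\chi_j1_{\Sigma_0}$, where $c_j\to0$ makes the mean zero. Fatou's lemma gives $\int_{\Sigma_0}Wy^2\le\sigma(\Sigma_0)$, which completes the proof.
\end{proof}

In particular, each $G_i$ is integrable. The second estimate is a hypersurface analogue of the integration by parts behind the sharp log-Sobolev inequality on spheres (see \cite{BGL}).

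\begin{lemma}\label{l:G}
If $H\ge11(k+2)$, then $\int G_i\ge\int z_i^4$ for every $i$.
\end{lemma}

\begin{proof}
Drop the index $i$. Write $u=z^2$, $v=1-u$, $\tau=\cot x$ and $h=3H/(k+2)\ge33$. Away from the poles,
\[
|\nabla x|^2=v,\qquad\Delta x=(k-1)\tau-Hz.
\]
Define
\[
f(z)=\frac{z(1-z^2)}{1+3z^2},\qquad\varphi(x,z)=\frac12f(z)^2\cot x+\frac h6z^3,\qquad Y=\varphi\nabla x.
\]
Expanding $|\nabla z-\varphi_z\nabla x|^2\ge0$ gives
\[
|\nabla z|^2\ge2\dv Y-(2\varphi_x+\varphi_z^2)v+2\varphi\bigl(Hz-(k-1)\tau\bigr).
\]
Substituting $\varphi$ and $H=h+(k-1)h/3$, we obtain $G\ge2\dv Y+\mathcal R$, where
\begin{align*}
\mathcal R={}&vf^2(1-f'^2)\tau^2+hf(zf-uvf')\tau+\frac{h^2u^2(1+3u)}{12}-(u-vf^2)\\
&+(k-1)\Bigl[(u-f^2)\Bigl(\tau^2-\frac{hz}3\tau\Bigr)+\frac{h^2u^2}9\Bigr].
\end{align*}
The square bracket is nonnegative, because $0\le u-f^2\le u$ and $\tau^2-hz\tau/3\ge-h^2u/36$. From $f'=(1-6u-3u^2)/(1+3u)^2$ we compute
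\begin{gather*}
1-f'^2=\frac{24u(1+u)(1+3u^2)}{(1+3u)^4},\qquad zf-uvf'=\frac{3u^2v(3+u)}{(1+3u)^2},\\
u-vf^2=\frac{u^2(3+u)^2}{(1+3u)^2}\le9u^2.
\end{gather*}
Minimizing over $\tau$, the sum of the first two terms of $\mathcal R$ is at least
\[
-\frac{3h^2u^3v(3+u)^2}{32(1+u)(1+3u^2)}\ge-h^2u^2\,\frac{27uv}{32(1+3u^2)}\ge-h^2u^2\,\frac{7+24u}{96}.
\]
The first inequality uses $(3+u)^2\le9(1+u)$. The second is equivalent to $72u^3+102u^2-57u+7\ge0$. This holds because $u^3\ge\frac3{16}u-\frac1{32}$ and $102u^2-43.5u+4.75$ has negative discriminant. Consequently,
\begin{equation}\label{e:R}
\mathcal R\ge\Bigl(\frac{h^2}{96}-9\Bigr)u^2\ge z^4.
\end{equation}
Using only half of the $\tau^2$ term in the minimization, together with $f^2\le u\le11(1-f'^2)$, we also get
\begin{equation}\label{e:R2}
\mathcal R\ge c|Y|^2-C
\end{equation}
for some constants $c,C>0$, which may depend on $h$.

It remains to integrate. The normal $N$ is locally Lipschitz and equivariant under $-\mathrm{Id}\in O(k)$, so $|z|\le C\sin x$ on each compact subset of $\Sigma$. Hence $\{\sin x=0\}$ is $\sigma$-null, and locally $|Y|=O(\sin x)$ and $\dv Y=O(1)$. The divergence theorem therefore applies to $\chi_j^2Y$ and gives
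\[
\int\chi_j^2G\ge\int\chi_j^2\mathcal R-4\|\nabla\chi_j\|_2\|\chi_jY\|_2.
\]
By \eqref{e:R2}, $\|\chi_jY\|_2$ stays bounded. Let $j\to\infty$ and use \eqref{e:R}.
\end{proof}

We now conclude. If $H\ge H_0:=11(k+2)$, then \eqref{e:W} and the two lemmas give
\[
0\ge\int(W-k)\ge\sum_i\int z_i^4.
\]
So $N=\partial_y$, the set $A$ is a half-space, and $\cI(a)=\sqrt k\,\IG(a)$.

Finally, $H\ge H_0$ holds at small volumes, uniformly in $n$. Both $S^k$ and the Gaussian line satisfy \eqref{e:bob} with some $c=c(k)>0$. Tensorizing as in \eqref{e:tensor} gives $\cI\ge c\IG$ for every $n$. Fix $b\in(0,1/2)$ with $c\IG(b)\ge2H_0b$, and then $a_k\in(0,b)$ with $\sqrt k\,\IG(a_k)\le H_0b$. For $a\le a_k$, Lemma \ref{l:line} and \eqref{e:X} yield
\[
H(b-a)\ge\cI(b)-\cI(a)\ge H_0b,
\]
so $H\ge H_0$. By \eqref{e:X}, $I_n(a)\ge\cI(a)=\sqrt k\,\IG(a)$ for all $n\ge1$ and $a\le a_k$. \qed

\end{document}
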